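\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\renewcommand*{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\bbx}{\mathcal B_1(X)}
\newcommand{\sote}{\ensuremath{\mathtt{SOT}^*}}
\newcommand{\pss}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Local spectra of typical contractions]
{Local spectra of typical contractions on $\ell_p$ and $c_0$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

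\begin{abstract}
We give a short, self-contained proof of a theorem of Grivaux and Matheron: for the Strong$^*$ Operator Topology, a typical contraction on $\ell_p$, $1<p<\infty$, has the closed unit disk as its local spectrum at every non-zero vector. The proof rests on a one-line identity, which shows that the contractions similar to a power of the shift are dense. It uses no compactness and applies equally to $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the local spectra of a contraction which is \emph{typical} in the sense of Baire Category.

\medskip
Throughout, $X$ is one of the complex spaces $\ell_p(\Z_+)$, $1<p<\infty$, or $c_0(\Z_+)$. We write $(e_j)_{j\ge0}$ for its canonical basis and $(e_j^*)_{j\geq 0}$ for the coordinate functionals, which form a basis of $X^*$. Adjoints are Banach space adjoints. The closed ball of $X$ with center $0$ and radius $m$ is $B_m$, and the open unit disk is $\D$.

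The set $\bbx$ of all contractions on $X$ is a Polish space for the Strong$^*$ Operator Topology, \sote. A sequence of contractions $(T_n)$ converges to $T$ in this topology exactly when $T_ne_j\to Te_j$ and $T_n^*e_j^*\to T^*e_j^*$ in norm for every $j$; and then $T_n\to T$ and $T_n^*\to T^*$ pointwise in norm. A property holds for a \emph{typical} $T\in\bbx$ if the contractions for which it fails form a meager subset of $(\bbx,\sote)$.

\medskip
Eisner and M\'atrai \cite{EM} showed that the spectrum of a typical contraction on $\ell_2$ is $\cD$, and Grivaux, Matheron and Menet \cite{GMM2} obtained the same result on $\ell_p$. Grivaux and Matheron \cite[Theorem 3.1]{GM} then proved that on $\ell_p$ even the \emph{local} spectrum is typically $\cD$, at all non-zero vectors simultaneously. Theirs is the only proof we know of, and our purpose is to give a simpler one.

\section{Background on local spectra and shifts}

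We need one definition from local spectral theory, for which \cite{LN} is the standard reference, and one classical property of the shift.

\subsection{Local spectra}
Let $T$ be a bounded operator on a Banach space and let $x$ be a vector. A complex number $\lambda$ lies outside the \emph{local spectrum} $\sigma_x(T)$ if the equation $(T-z)f(z)=x$ has a holomorphic solution $f$ in some neighborhood of $\lambda$. Thus $\sigma_x(T)$ is a closed subset of the spectrum $\sigma(T)$, and it does not change when $x$ is multiplied by a non-zero scalar.

\subsection{Shift-like operators}
Let $S$ be the forward shift on $X$, given by $Se_j=e_{j+1}$. We call an operator on $X$ \emph{shift-like} if it is similar to $S^d$ for some $d\geq1$. The following argument is well known; see for instance \cite{GS}.

\begin{fact}\label{span}
If $T$ is shift-like and $V\subseteq\D$ is a non-empty open set, then the eigenvectors of $T^*$ with eigenvalue in $V$ span a norm-dense subspace of $X^*$.
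\end{fact}

\begin{proof}
The conclusion is invariant under similarity, so we may take $T=S^d$. For $w\in\D$, the functional $u_w:=\sum_{j\ge0}w^je_j^*$ satisfies $T^*u_w=w^du_w$. If $\varphi\in X^{**}$ annihilates $u_w$ whenever $w^d\in V$, then the power series $\sum_{j\geq 0}\varphi(e_j^*)w^j$ vanishes on a non-empty open subset of $\D$. So all its coefficients are $0$, and $\varphi=0$. The result follows from the Hahn--Banach Theorem.
\end{proof}

\subsection{Earlier work}
The proof in \cite{GM} has two halves. The first shows that a certain set of contractions is $G_\delta$, by projecting twice along weakly compact sets and applying the Baire Category Theorem in the disk \cite[Lemma 3.8 and Fact 3.9]{GM}. The second shows that this set is dense. It requires spanning families of holomorphic eigenvector fields for certain perturbed weighted shifts, for which the reader is sent to the proof of \cite[Proposition 2.10]{GMM1}.

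We keep the approximating operators of \cite{GMM1,GM}, written in block form as in \cite{LL}. We also keep from \cite{GM} the idea of testing the sets $(T-z)(B_m)$ against eigenvectors of an adjoint; the link between such eigenvectors and local spectra goes back to \cite{Vr}.

\subsection{Results}
Section \ref{main} contains the proof of the theorem, with two simplifications. First, the approximating operators turn out to be shift-like, by the identity \eqref{key}, so their eigenvectors never have to be computed. Second, the $G_\delta$ half of the proof can be dropped: the inequality \eqref{est} shows directly that the exceptional contractions form a meager set. Reflexivity then plays no role, and $c_0$ is covered at no cost.

Section \ref{orbits}, which is not needed for the theorem, treats the size of orbits in the same way. Together, the two sections give a positive answer to \cite[Question 6.1]{GM}. Section \ref{comments} contains two comments.

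\section{Maximality of the local spectra}\label{main}

For $X=\ell_p$, the following statement is \cite[Theorem 3.1]{GM}.

\begin{theorem}\label{thm}
Let $X=\ell_p$, $1<p<\infty$, or $X=c_0$. For a typical $T\in\bbx$, we have $\sigma_x(T)=\cD$ for all $x\neq0$. More generally, $\sigma_x(T_{|Z})=\cD$ whenever $Z$ is a closed $T$-invariant subspace and $x\in Z\setminus\{0\}$.
\end{theorem}

The second assertion follows from the first. Indeed, a $Z$-valued solution of $(T-z)f(z)=x$ is also an $X$-valued one, so that $\sigma_x(T)\subseteq\sigma_x(T_{|Z})\subseteq\cD$.

\medskip
We first record a consequence, which for $\ell_p$ is among those drawn in \cite{GM}.

\begin{corollary}
A typical $T\in\bbx$ satisfies $\sigma(T_{|Z})=\cD$ for every closed invariant subspace $Z\neq\{0\}$. In particular, it has no eigenvalue.
\end{corollary}

\begin{proof}
Pick $x\in Z\setminus\{0\}$ and use the inclusions $\sigma_x(T_{|Z})\subseteq\sigma(T_{|Z})\subseteq\cD$.
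\end{proof}

The proof of the theorem needs a single lemma.

\begin{lemma}\label{dense}
The shift-like contractions are \sote-dense in $\bbx$.
\end{lemma}

\begin{proof}
Let $R\in\bbx$ and $d\geq1$, and let $P_d$ be the canonical projection of $X$ onto $E:=\operatorname{span}\{e_0,\dots,e_{d-1}\}$. Put $\delta:=1/d$ and $A:=(1-\delta)P_dR_{|E}$. Cutting the coordinates into consecutive blocks of length $d$, we write each $x\in X$ as $(x_0,x_1,\dots)$ with $x_k\in E$. Define
\begin{align*}
T_dx&:=(Ax_0,\ \delta x_0,\ x_1,\ x_2,\ \dots),\\
Ux&:=(\delta x_0-Ax_1,\ x_1-Ax_2,\ x_2-Ax_3,\ \dots).
\end{align*}
Then
\begin{equation}\label{key}
UT_dx=(0,\ \delta x_0-Ax_1,\ x_1-Ax_2,\ \dots)=S^dUx.
\end{equation}
Moreover $U=(I-C)D$, where $Cx:=(Ax_1,Ax_2,\dots)$ and $Dx:=(\delta x_0,x_1,x_2,\dots)$. Since $\|C\|\le\|A\|<1$ and $D$ is invertible, $U$ is invertible. So $T_d$ is shift-like.

The first two blocks of $T_dx$ form a vector of norm at most $\|Ax_0\|+\delta\|x_0\|\le\|x_0\|$, and the other blocks are $x_1,x_2,\dots$. Hence $T_d$ is a contraction. Finally, for $d>j$ we have
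\[
T_de_j=\bigl(1-\tfrac1d\bigr)P_dRe_j+\tfrac1d\,e_{j+d}
\qquad\text{and}\qquad
T_d^*e_j^*=\bigl(1-\tfrac1d\bigr)P_d^*R^*e_j^*.
\]
As $d\to\infty$, these vectors tend to $Re_j$ and $R^*e_j^*$, so $T_d\to R$ for \sote.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix a countable basis $\mathcal V$ of non-empty open sets for $\D$. For $V\in\mathcal V$ and integers $j\ge0$, $m\geq 1$, let $\mathcal F_{V,j,m}$ be the set of all $T\in\bbx$ for which some $x\in X$ satisfies
\begin{equation}\label{bad}
\pss{e_j^*}{x}=1\qquad\text{and}\qquad x\in(T-z)(B_m)\quad\text{for all }z\in V.
\end{equation}

Suppose that $T\in\bbx$ and $\sigma_x(T)\neq\cD$ for some $x\neq0$, which we scale so that one of its coordinates is $1$. Being a proper closed subset of $\cD$, the set $\sigma_x(T)$ misses a point of $\D$. Near this point, the equation $(T-z)f(z)=x$ has a bounded solution, so $T$ belongs to some $\mathcal F_{V,j,m}$. It therefore suffices to show that each of these countably many sets is nowhere dense. By Lemma \ref{dense}, this will follow if the closure of $\mathcal F_{V,j,m}$ contains no shift-like operator.

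Assume that a sequence $(T_n)$ in $\mathcal F_{V,j,m}$ converges to a shift-like operator $T$, and let $x_n$ satisfy \eqref{bad} for $T_n$. Note that $\|x_n\|\le2m$. Let $u\in X^*$ be such that $T^*u=zu$ for some $z\in V$. Writing $x_n=(T_n-z)y_n$ with $\|y_n\|\le m$, we get
\begin{equation}\label{est}
|\pss{u}{x_n}|=|\pss{T_n^*u-T^*u}{y_n}|\le m\,\|T_n^*u-T^*u\|\longrightarrow0 .
\end{equation}
By Fact \ref{span}, these functionals $u$ span a dense subspace of $X^*$. As $(x_n)$ is bounded, it follows that $x_n\to0$ weakly. This is impossible, since $\pss{e_j^*}{x_n}=1$ for all $n$.
\end{proof}

\section{Size of the orbits}\label{orbits}

The same scheme shows that no non-zero orbit of a typical contraction is too small. For $X=\ell_p$, and under the additional assumption that $\mathbf G$ is upward closed, the next result is \cite[Proposition 4.1]{GM}.

\begin{proposition}
Let $X=\ell_p$, $1<p<\infty$, or $X=c_0$. Let $\mathbf G$ be a $G_\delta$ subset of $(0,\infty)^\N$ containing every sequence whose infimum is positive. For a typical $T\in\bbx$, we have $(\|T^nx\|)_{n\in\N}\in\mathbf G$ for all $x\ne0$.
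\end{proposition}

\begin{proof}
The set $\mathbf G$ is also $G_\delta$ in $[0,\infty)^\N$. So it is enough to obtain the conclusion with $\mathbf G$ replaced by an open set $\mathbf O\subseteq[0,\infty)^\N$ containing $\mathbf G$. Let $\mathcal F_{j,m}$ be the set of all $T\in\bbx$ for which some $x\in B_m$ satisfies
\[
|\pss{e_j^*}{x}|\ge1/m\qquad\text{and}\qquad(\|T^nx\|)_{n\in\N}\notin\mathbf O .
\]
As before, we need only check that the closure of $\mathcal F_{j,m}$ contains no shift-like operator.

Assume that $T_i\in\mathcal F_{j,m}$, with corresponding vectors $x_i$, and that $T_i\to T=U^{-1}S^dU$. Passing to a subsequence, we may assume that $\omega_n:=\lim_i\|T_i^nx_i\|$ exists for every $n$. Since $\mathbf O$ is open, $(\omega_n)\notin\mathbf O$. Now $T^n$ has a left inverse $L_n$ of norm at most $c:=\|U\|\,\|U^{-1}\|$. The functional $u_n:=L_n^*e_j^*$ satisfies $\|u_n\|\le c$ and $T^{*n}u_n=e_j^*$, so that
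\[
1/m\le|\pss{T^{*n}u_n}{x_i}|\le c\,\|T_i^nx_i\|+m\,\|T^{*n}u_n-T_i^{*n}u_n\|.
\]
The last term tends to $0$ as $i\to\infty$, because pointwise convergence of contractions passes to their powers. Hence $\omega_n\geq1/(cm)$ for all $n$, and so $(\omega_n)\in\mathbf G\subseteq\mathbf O$, a contradiction.
\end{proof}

\section{Further comments}\label{comments}

The identity \eqref{key} has classical relatives. The operator $T_d$ has the shape of the minimal isometric dilation of $A$, with $\delta I$ in place of the defect operator. For a strict contraction on a Hilbert space, that dilation is a unilateral shift \cite{NF}. The first block of $(I-C)^{-1}x$ is $\sum_{k\ge0}A^kx_k$, which is the adjoint form of the map used in Rota's model \cite{Ro}. For a study of the similarity of perturbations of the Hilbert space shift, see \cite{Rob}.

\medskip
The argument of \cite{GM} yields a little more than the theorem states: typically, for every $x\neq0$, the set of $z\in\D$ with $x\notin\operatorname{Ran}(T-z)$ is dense in $\D$. This is not lost here. If $(T-z)(B_m)$ is replaced by its closure in \eqref{bad}, the bound on $|\pss{u}{x_n}|$ in \eqref{est} still holds, so the sets $\mathcal F_{V,j,m}$ remain nowhere dense. Let $T$ be a contraction outside all of them, and let $x$ have a coordinate equal to $1$. For each $m$, the set of $z\in\D$ with $x\in\overline{(T-z)(B_m)}$ is closed in $\D$ and has empty interior. Hence the set of $z\in\D$ with $x\in\operatorname{Ran}(T-z)$ is meager.

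\end{document}
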